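\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\St}{St}

\title{Rigidity of maximal curves in Viro's patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real plane curve of degree $d$ is maximal if it has $\frac{(d-1)(d-2)}{2}+1$ connected components. Haas described the maximal curves that are patchworked from primitive triangulations. We study maximal curves patchworked from arbitrary subdivisions and polynomials, and prove the following.
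\begin{itemize}
\item In every degree, a maximal T-curve built on any triangulation is isotopic to one built on a primitive triangulation. This completes the solution of a problem of Itenberg, whose even degree case was recently treated by Demory.
\item In any maximal Viro patchwork, each piece that avoids the boundary of the Newton triangle is a simple Harnack curve. As a result, the first statement holds as soon as the pieces meeting the boundary are trinomials.
\item A maximal patchwork of degree $2k$, whose boundary pieces stay within distance $2r+1$ of the boundary, satisfies the Ragsdale--Petrovsky bounds up to an error of $3rk$, provided that $k\geq 3r+4$.
\end{itemize}
No convexity assumption is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
By Harnack's theorem, the real part of a nonsingular plane curve of degree $d$ has at most $g+1$ components, where $g=\frac{(d-1)(d-2)}{2}$. Curves attaining this bound are called \emph{maximal}, or \emph{M-curves}. Their classification up to isotopy in $\RP^2$ belongs to Hilbert's 16th problem, and is complete only for $d\leq 7$.

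The main source of examples is Viro's patchworking \cite{Viro}. One subdivides the Newton triangle $\Delta$ into lattice polygons, chooses a polynomial for each of them, and glues the corresponding real curves. When all the polynomials are trinomials, the result is called a \emph{T-curve}. It is \emph{primitive} if all the triangles have area $\frac12$.

A test case for the method is the Ragsdale conjecture \cite{Ragsdale}. For a curve of degree $2k$, let $p$ (resp.\ $n$) be the number of ovals lying inside an even (resp.\ odd) number of other ovals. In Petrovsky's form, the conjecture reads
\begin{equation}\label{eqn:Ragsdale}
\max(p,n)\leq \frac{3k(k-1)}{2}+1.
\end{equation}
Itenberg \cite{Itenberg} disproved it with T-curves. Brugall\'e \cite{Brugalle06} glued larger pieces to reach the optimal order $p\sim\frac74k^2$. Neither construction yields a maximal counterexample.

Haas \cite{Haas} classified the maximal \emph{primitive} T-curves and showed that they satisfy \eqref{eqn:Ragsdale} up to an error of $3$. In \cite{BBR}, this is recorded as the only known result towards the conjecture for M-curves. It is natural to ask whether more general pieces produce more M-curves. For non-primitive triangulations this problem is due to Itenberg (see \cite{Demory}). Demory \cite[Theorem 5.1]{Demory} has recently shown that they give no new isotopy types of M-curves in \emph{even} degree. Odd degrees, and pieces other than trinomials, are not covered by his work.

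\subsection{Results}
A polygon of the subdivision is called \emph{inner} if it is disjoint from $\partial\Delta$, and \emph{outer} otherwise. Let $\Gamma$ be a maximal patchworked curve of degree $d$. We prove the following statements.
\begin{enumerate}
\item[(i)] The curve attached to an inner polygon is a simple Harnack curve, and adjacent inner polygons carry the same Harnack distribution of signs (Theorem \ref{thm:Inner} and Proposition \ref{prop:Adjacent}).
\item[(ii)] If the polynomials of the outer polygons are trinomials, then $\Gamma$ is isotopic to a primitive T-curve of degree $d$ (Theorem \ref{thm:Primitive}). In particular, this holds for every maximal T-curve of any degree. If the subdivision is convex, the primitive triangulation can be chosen convex.
\item[(iii)] Under the assumption of (ii), Haas' inequalities apply to algebraic patchworks. The enumeration of maximal primitive T-curves of degree nine in \cite{GJKW} remains complete for arbitrary triangulations (Corollary \ref{cor:Haas} and Remark \ref{rmk:Nine}).
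\item[(iv)] If $d=2k$, the outer polygons lie within lattice distance $2r+1$ of $\partial\Delta$, and $k\geq 3r+4$, then \eqref{eqn:Ragsdale} holds up to an error of $3rk$ (Theorem \ref{thm:Ragsdale}). Here the polynomials are arbitrary.
\end{enumerate}
Every M-curve is a patchwork with a single polygon. Our results thus concern the gluing method, and do not decide \eqref{eqn:Ragsdale} for general M-curves.

\subsection{Planarity}
We associate with a patchwork a surface $H$, which plays the role of the quotient of the complex curve by conjugation. Maximality means that the intersection form of $H$ vanishes modulo $2$. Unlike a count of ovals, this condition is inherited by every part of the patchwork, so it can be tested locally.

That a curve is maximal exactly when its quotient is planar goes back to Klein. For primitive T-curves, this point of view is that of Haas \cite{Haas} and of Bertrand--Brugall\'e--Renaudineau \cite{BBR}. The proof of (i) adapts the idea of Whitney's uniqueness theorem for embeddings of $3$-connected planar graphs, and then applies Mikhalkin's theorem \cite{Mikhalkin}. The special role of edges of length two in (ii) was observed by Demory \cite[Proposition 4.1]{Demory}. Our proof does not use his results.

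\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:Prelim} recalls patchworking and simple Harnack curves.
\item Section \ref{sec:Surface} constructs the surface $H$ and derives the consequences of planarity.
\item Sections \ref{sec:Inner}, \ref{sec:TCurves} and \ref{sec:Ragsdale} contain the main results.
\end{itemize}

\section{Preliminaries}\label{sec:Prelim}
We write $\Delta=\conv\{(0,0),(d,0),(0,d)\}$. The number of interior lattice points of a polygon $P$ is denoted by $i(P)$, so that $g=i(\Delta)$. The lattice length of a segment $e$ is denoted by $\ell(e)$.

\subsection{Patchworking}
We refer to \cite{Viro} for details. A \emph{patchwork} of degree $d$ consists of the following data:
\begin{itemize}
\item a subdivision of $\Delta$ into convex lattice polygons, called \emph{cells}, any two of which are disjoint or meet in a common face;
\item a real polynomial $f=\sum_{m\in\Delta\cap\Z^2}a_mz^m$, with $a_v\neq0$ at each vertex $v$ of the subdivision, such that for each cell or edge $F$ the truncation $f_F=\sum_{m\in F}a_mz^m$ has no singular zero in $(\C^*)^2$.
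\end{itemize}
An edge is \emph{internal} if it is not contained in $\partial\Delta$. If an edge $e$ has primitive direction $u$, then $f_e$ is a monomial times a polynomial in $z^u$ with $\ell(e)$ distinct nonzero roots. We call them the \emph{roots} of $e$.

For a cell $P$, let $X_P$ be the closure of $\{f_P=0\}\subset(\C^*)^2$ in the toric surface of $P$. It is a smooth connected curve of genus $i(P)$ \cite{Khovanskii}. It crosses the toric boundary transversally, at one point for each root of each side of $P$. We identify these points with the roots.

For $\epsilon\in(\Z/2)^2$, let $P^\epsilon$ be the mirror image of $P$ in the quadrant with signs $((-1)^{\epsilon_1},(-1)^{\epsilon_2})$. The moment map identifies this open quadrant with the interior of $P^\epsilon$. The closure of the real zero set of $f_P$ in the four copies of $P$, together with the signs of $f_P$ on its complement, is the \emph{chart} of $P$. A real root $\xi$ of a side $e$ gives an endpoint of the chart on each of the two copies $e^\epsilon$ with $(-1)^{\epsilon\cdot u}\xi>0$. Its position on $e^\epsilon$ is a monotone function of $|\xi|$. Isotopies of charts are required to preserve every face of every copy.

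The four copies of $\Delta$ form a square, which becomes $\RP^2$ when opposite boundary points are identified. The charts fit together into a closed curve $\Gamma\subset\RP^2$. The subdivision is \emph{convex} if its cells are the domains of linearity of a convex function. In that case, Viro's theorem says that $\Gamma$ is isotopic to the real part of a nonsingular algebraic curve of degree $d$. In all cases we call
\[
\operatorname{def}(\Gamma)=g+1-b_0(\Gamma)
\]
the \emph{deficiency}, and say that the patchwork is \emph{maximal} if it is zero.

Permuting the homogeneous coordinates permutes the sides of $\Delta$ and does not change the isotopy type of $\Gamma$. We use this symmetry freely.

\subsection{T-curves}
Suppose that each cell $t$ is a triangle and each $f_t$ is a trinomial. Give the copy of a vertex $v$ in $\Delta^\epsilon$ the sign of $(-1)^{\epsilon\cdot v}a_v$. Up to isotopy, the chart of $t$ consists of one segment separating the positive vertices from the negative ones in each copy $t^\epsilon$ where both signs occur. The curve $\Gamma$ is then a T-curve.

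\subsection{Simple Harnack curves}
A \emph{Harnack distribution} is a function on $\Z^2$ of the form
\[
h(i,j)=\eta\,(-1)^{ij+\alpha i+\beta j},\qquad \eta=\pm1,\quad\alpha,\beta\in\Z/2.
\]
Put $h^\epsilon(m)=(-1)^{\epsilon\cdot m}h(m)$. For $m=(i,j)$, put
\begin{equation}\label{eqn:Quadrant}
\epsilon_h(m)=(j+\alpha+1,\ i+\beta+1)\in(\Z/2)^2.
\end{equation}
For $\epsilon=\epsilon_h(m)$, the function $h^\epsilon$ takes one value on the class of $m$ modulo $2$ and the opposite value on the other three classes. Moreover,
\begin{equation}\label{eqn:Sign}
h^{\epsilon_h(m)}(m)=\eta\ \text{ if } m\in2\Z^2,\qquad h^{\epsilon_h(m)}(m)=-\eta\ \text{ otherwise.}
\end{equation}

Take a primitive triangulation of a polygon $P$, with the signs $h$. The ends of an edge are never congruent modulo $2$. Hence the resulting T-curve consists of one small circle around the copy of $m$ in $P^{\epsilon_h(m)}$, for each $m\in P\cap\Z^2$. If $m\in\partial P$, only the arc of the circle inside this copy of $P$ is kept. The picture does not depend on the triangulation. We call it the \emph{Harnack chart} of $(P,h)$.

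We will use the following theorem; see \cite[Theorem 3 and Appendix]{Mikhalkin}, and \cite{Brugalle15} for another proof.

\begin{thm}[Mikhalkin]\label{thm:Mikhalkin}
Let $P$ be a cell with sides $e_1,\dots,e_s$ in cyclic order. Assume that $X_P(\R)$ has $i(P)+1$ components, and that one of them contains disjoint arcs $c_1,\dots,c_s$, in this cyclic order, such that $c_j$ contains all the $\ell(e_j)$ roots of $e_j$. Then the chart of $P$ is isotopic to the Harnack chart of $(P,h)$ for some Harnack distribution $h$.
\end{thm}

Such a curve $X_P$ is called a \emph{simple Harnack curve}. The Harnack chart meets only two copies of each side. Thus all the roots of a given side have the same sign.

\section{The quotient surface of a patchwork}\label{sec:Surface}

\subsection{Construction}
For a cell $P$, remove from $X_P$ a small open disc around each root of each internal side of $P$, symmetrically with respect to complex conjugation. Let $H_P$ be the quotient of the remaining surface by conjugation. It is a compact connected surface.

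A removed real root leaves an arc in $\partial H_P$. Its two ends correspond to the two real half-branches of $X_P$ at the root, which lie in different quadrants. A removed pair of conjugate roots leaves a whole circle of $\partial H_P$. We call these arcs and circles \emph{seams}.

If $P$ and $Q$ share an edge, glue $H_P$ to $H_Q$ along the seams that come from the same roots. Arcs are glued so that ends lying in the same quadrant are matched. Circles are glued by any homeomorphism. We obtain a compact connected surface $H$, and $\partial H$ is homeomorphic to $\Gamma$.

\begin{prop}\label{prop:Rank}
We have $\chi(H)=1-g$, and the intersection form on $H_1(H,\F)$ has rank $\operatorname{def}(\Gamma)$.
\end{prop}
\begin{proof}
The quotient $X_P/\conj$ has Euler characteristic $1-i(P)$. Gluing along an arc lowers the total Euler characteristic by $1$. Removing two discs and gluing their boundaries lowers it by $2$. Hence
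\[
\chi(H)=\sum_P(1-i(P))-\sum_{e\text{ internal}}\ell(e).
\]
By Euler's formula, the number of cells minus the number of internal edges is $1-V$, where $V$ is the number of vertices in the interior of $\Delta$. Since
\[
g=V+\sum_{e\text{ internal}}(\ell(e)-1)+\sum_Pi(P),
\]
we get $\chi(H)=1-g$.

Capping off $\partial H$ by discs does not change the rank of the intersection form. It gives a closed connected surface of Euler characteristic $2-\operatorname{def}(\Gamma)$, whose form has rank $\operatorname{def}(\Gamma)$.
\end{proof}

\subsection{Planar families of cells}
For a set $\mathcal C$ of cells, put $H_{\mathcal C}=\bigcup_{P\in\mathcal C}H_P\subset H$. The \emph{dual graph} of $\mathcal C$ has the cells of $\mathcal C$ as its vertices, and two cells are joined when they share an edge. We call $\mathcal C$ \emph{connected} if this graph is connected.

\begin{defn}
The set $\mathcal C$ is \emph{planar} if the intersection form on $H_1(H_{\mathcal C},\F)$ vanishes, or equivalently, if $H_{\mathcal C}$ embeds in the sphere.
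\end{defn}

A subset of a planar set is planar. By Proposition \ref{prop:Rank}, every set of cells of a maximal patchwork is planar.

Let $P$ be a cell and $\mathcal A$ a set of other cells. We say that a root of a side $e$ of $P$ \emph{faces} $\mathcal A$ if the cell across $e$ belongs to $\mathcal A$.

\begin{lemma}\label{lemma:Planar}
Let $\mathcal C$ be planar and let $P\in\mathcal C$.
\begin{enumerate}
\item[(i)] $X_P(\R)$ has $i(P)+1$ components.
\item[(ii)] Let $e$ be an edge shared by two cells of $\mathcal C$. If $e$ has a non-real root, then $\ell(e)=2$, and the edge dual to $e$ lies on no cycle of the dual graph of $\mathcal C$.
\item[(iii)] If $\mathcal A\subset\mathcal C\setminus\{P\}$ is connected, then all the real roots facing $\mathcal A$ lie on one component of $X_P(\R)$.
\item[(iv)] Let $\mathcal A,\mathcal B\subset\mathcal C\setminus\{P\}$ be connected and disjoint. Then two real roots facing $\mathcal A$ never alternate with two real roots facing $\mathcal B$ along a component of $X_P(\R)$.
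\end{enumerate}
\end{lemma}
\begin{proof}
(i) The surface $X_P/\conj$ is homeomorphic to $H_P$ with its circular seams capped off, so its intersection form vanishes. It therefore has $2-\chi(X_P/\conj)=i(P)+1$ boundary circles.

(ii) A non-real root gives a circular seam. Suppose that $e$ has another seam, or that the dual edge lies on a cycle. Since all the surfaces $H_Q$ are connected, some closed curve in $H_{\mathcal C}$ crosses the circular seam exactly once. This contradicts planarity. So the only roots of $e$ are one conjugate pair.

(iii) The seams of two such roots are joined by a path in $H_{\mathcal A}$. Close it up by a path in $H_P$. If the roots lie on different components of $X_P(\R)$, the seams lie on different circles of $\partial H_P$. The closed path then has odd intersection with a curve in $H_P$ parallel to one of these circles, which is impossible.

(iv) Join the first two seams by a path in $H_{\mathcal A}$, and the other two by a path in $H_{\mathcal B}$. Apart from their ends, the paths can be taken in the interiors of these surfaces, so they are disjoint. If their ends alternate on a circle of $\partial H_P$, they can be closed up in a collar of that circle with exactly one crossing. This is again impossible.
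\end{proof}

\section{Inner cells}\label{sec:Inner}
The \emph{star} $\St(P)$ of a cell $P$ is the set of all cells meeting $P$, including $P$ itself.

\begin{thm}\label{thm:Inner}
Let $P$ be an inner cell with planar star. Then $X_P$ is a simple Harnack curve. In particular, this holds for every inner cell of a maximal patchwork.
\end{thm}
\begin{proof}
Let $e_1,\dots,e_s$ be the sides of $P$, indexed cyclically. Let $Q_j$ be the cell across $e_j$, and put $v_j=e_j\cap e_{j+1}$. Since $v_j$ is in the interior of $\Delta$, the cells other than $P$ that contain $v_j$ form a path $\mathcal F_j$ from $Q_j$ to $Q_{j+1}$ in the dual graph. A cell other than $P$ containing two vertices of $P$ meets $P$ in a side, so it is one of the $Q_j$. Consequently, the paths $\mathcal F_1,\dots,\mathcal F_s$ form a simple cycle $\mathcal R$ through all the cells of $\St(P)\setminus\{P\}$.

We apply Lemma \ref{lemma:Planar} to $\St(P)$. By (i), $X_P(\R)$ has $i(P)+1$ components. The edge dual to $e_j$ lies on the cycle of cells around $v_j$, so all the roots of $e_j$ are real by (ii). By (iii), applied to $\mathcal R$, the roots of all the sides lie on one component $O$.

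Let $E_j\subset O$ be the set of roots of $e_j$, and give $E=\bigcup_jE_j$ the cyclic order of $O$. If a subset of $E$ and its complement contain no alternating pairs, then the subset is an interval. We use (iv) twice:
\begin{itemize}
\item with $\mathcal A=\{Q_j\}$ and $\mathcal B=\mathcal R\setminus\{Q_j\}$, it shows that $E_j$ is an interval;
\item with $\mathcal A=\mathcal F_j$ and $\mathcal B=\mathcal R\setminus\mathcal F_j$, it shows that $E_j\cup E_{j+1}$ is an interval.
\end{itemize}
Thus $E_1,\dots,E_s$ lie on disjoint arcs of $O$, in this cyclic order. These are the hypotheses of Theorem \ref{thm:Mikhalkin}.
\end{proof}

Since the theorem is local, it also bounds the deficiency from below.

\begin{cor}\label{cor:Deficiency}
Suppose that a patchwork has $N$ inner cells whose curves are not simple Harnack curves, and that no two of their stars have a cell in common. Then $\operatorname{def}(\Gamma)\geq N$.
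\end{cor}
\begin{proof}
The $N$ stars give subsurfaces of $H$ with disjoint interiors. Their first homology groups map to pairwise orthogonal subspaces of $H_1(H,\F)$. By Theorem \ref{thm:Inner}, the intersection form is nonzero on each of these subspaces. Its rank is therefore at least $N$, and we conclude by Proposition \ref{prop:Rank}.
\end{proof}

For an inner cell $P$ of a maximal patchwork, let $h_P$ be the Harnack distribution given by Theorem \ref{thm:Mikhalkin}.

\begin{prop}\label{prop:Adjacent}
If two inner cells $P$ and $Q$ of a maximal patchwork share an edge, then $h_P=h_Q$.
\end{prop}
\begin{proof}
Let $e=[v,w]$ be the common edge. The chart of $P$ contains an arc $A_P$ around the copy of $v$ in the quadrant $\epsilon_{h_P}(v)$. It joins the other side of $P$ at $v$ to the root $\xi$ of $e$ that is nearest to $v$. The analogous arc $A_Q$ lies in the quadrant $\epsilon_{h_Q}(v)$ and ends at the same root $\xi$. We claim that $A_P$ and $A_Q$ are glued to each other.

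Let $\sigma$ be the seam of $\xi$. Let $\sigma_v^P$ be the seam at the other end of $A_P$, and let $\sigma_w^P$ be any seam on the other side of $P$ at $w$. These three seams lie on one circle of $\partial H_P$. Define $\sigma_v^Q$ and $\sigma_w^Q$ in the same way.

The cells around $v$ other than $P$ and $Q$ form a nonempty connected set, and so do those around $w$. The two sets are disjoint, because only $P$ and $Q$ contain $e$. We get disjoint paths from $\sigma_v^P$ to $\sigma_v^Q$ and from $\sigma_w^P$ to $\sigma_w^Q$, running outside $H_P\cup H_Q$. Join the three seams of $P$ by a tripod in a collar of their boundary circle, and do the same for $Q$. This gives an embedded graph in $H$ with two vertices and three edges between them.

Orient $H$ by embedding it in the sphere. The three edges have opposite cyclic orders at the two vertices. After possibly reversing the orientation, the boundary orientations therefore give the orders
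\[
(\sigma_v^P,\sigma,\sigma_w^P)\ \text{ on }\partial H_P,\qquad(\sigma_w^Q,\sigma,\sigma_v^Q)\ \text{ on }\partial H_Q.
\]
Thus $A_P$ is directed towards $\sigma$, and $A_Q$ is directed away from $\sigma$. Along the oriented curve $\partial H$, the arc of $\partial H_P$ arriving at $\sigma$ is continued by the arc of $\partial H_Q$ leaving $\sigma$. This proves the claim.

It follows that $\epsilon_{h_P}(v)=\epsilon_{h_Q}(v)$. By \eqref{eqn:Quadrant}, the two distributions have the same $\alpha$ and $\beta$. Both take the sign of $a_v$ at $v$, so they also have the same $\eta$.
\end{proof}

\section{Maximal T-curves}\label{sec:TCurves}
The goal of this section is the following theorem.

\begin{thm}\label{thm:Primitive}
Let $\Gamma$ be the curve of a maximal patchwork of degree $d$ in which $f_P$ is a trinomial for every outer cell $P$. Then $\Gamma$ is isotopic in $\RP^2$ to a primitive T-curve of degree $d$. If the given subdivision is convex, the primitive triangulation can be chosen convex.
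\end{thm}

We use the classification of small lattice triangles up to affine automorphisms of $\Z^2$; see \cite{Rabinowitz}. A triangle with no interior lattice point is either twice a primitive triangle, or has \emph{height one}, meaning that some vertex is at lattice distance $1$ from the opposite side. In the second case the other two sides have length $1$. There are five triangles with exactly one interior lattice point. Two of them have odd normalized area, namely $3$ and $9$. The others are the Newton polygons of
\begin{equation}\label{eqn:Elliptic}
y^2=\pm x^3\pm1,\qquad y^2=\pm x^4\pm1,\qquad y^2=\pm x^3\pm x.
\end{equation}

\subsection{Edges and triangles}
An internal edge with both ends on $\partial\Delta$ is called a \emph{chord}. A triangle is called \emph{exceptional} if, up to a symmetry of $\Delta$, its vertices are $(0,2)$, $(a,0)$ and $(a+2,0)$ with $a$ odd.

\begin{lemma}\label{lemma:Triangles}
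The triangulation of a maximal T-curve has the following properties.
\begin{enumerate}
\item[(i)] Every internal edge has length at most $2$. If it has length $2$ and its ends have equal signs, then it is a chord.
\item[(ii)] Every triangle with an interior lattice point is exceptional.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A binomial of degree at least $3$ has non-real roots. So does a binomial of degree $2$ whose coefficients have equal signs. If an edge has an end in the interior of $\Delta$, its dual edge lies on the cycle of cells around that end. Now apply Lemma \ref{lemma:Planar}(ii).

(ii) Let $i(t)\geq1$. The chart of $t$ has at most four segments. Each component of $X_t(\R)$ uses at least two of them, because it changes quadrant at every root. By Lemma \ref{lemma:Planar}(i), we must have $i(t)=1$, with two components and four segments.

If the normalized area of $t$ is odd, its vertices are affinely independent modulo $2$. They then have equal signs in one quadrant, and there are only three segments. So $X_t$ is one of the curves \eqref{eqn:Elliptic}, after a monomial change of coordinates and a rescaling. Up to $x\mapsto-x$, only $y^2=x^4+1$ and $y^2=x^3-x$ have two real components.

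For $y^2=x^4+1$, the side of length $4$ lies in $\partial\Delta$ by (i). Each of the two sides of length $2$ has one root on the component $y>0$ and one on the component $y<0$. By Lemma \ref{lemma:Planar}(iii), these sides also lie in $\partial\Delta$. Hence $t=\Delta$, which is absurd since the sides of $\Delta$ have equal lengths.

For $y^2=x^3-x$, one component passes through $x=-1$ and $x=0$, and the other through $x=1$ and $x=\infty$. The side of length $2$ has the roots $x=\pm1$, so it lies in $\partial\Delta$ by Lemma \ref{lemma:Planar}(iii). The opposite vertex $w$ is at lattice distance $2$ from this side. The two sides at $w$ have length $1$, and their roots are the points $x=0$ and $x=\infty$. If $w$ were in the interior of $\Delta$, both roots would face the connected set of the other cells around $w$. This contradicts Lemma \ref{lemma:Planar}(iii). Hence $w\in\partial\Delta$, and $t$ is exceptional.
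\end{proof}

\subsection{Exceptional corners}
Let $b\geq3$ be odd, and let $K=\conv\{(0,0),(b,0),(0,2)\}$. The four copies of $K$ form a rhombus $K^*$. Consider any triangulation of $K$ with signs. After reversing all the signs if necessary, the points $(0,\pm2)$ are positive. Exactly one of the points $(\pm b,0)$ is negative. The T-curve therefore meets $\partial K^*$ in two points. It consists of one arc, cutting off that negative vertex, and a number of ovals.

\begin{lemma}\label{lemma:Corner}
None of these ovals lies inside another one, and all of them are on the same side of the arc as the points $(0,\pm2)$.
\end{lemma}
\begin{proof}
We claim that every positive vertex in $K^*$ is joined to $(0,2)$ or $(0,-2)$ by a path of edges through positive vertices. In $K$, every vertex other than $(0,2)$ has a neighbour with larger second coordinate. So a vertex $(x,\pm1)$ is adjacent to $(0,\pm2)$. A vertex $(x,0)$ is adjacent either to $(0,2)$, or to both of two vertices $(x',1)$ and $(x',-1)$. These two have opposite signs, so one of them is positive. The claim follows.

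Such paths do not cross the T-curve, so the disc bounded by an oval contains no positive vertex. It therefore contains no other oval. The region just outside the oval is positive, and contains $(0,2)$ or $(0,-2)$ by the claim.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{thm:Primitive}]
We modify the patchwork in five steps. Each step preserves the isotopy type of $\Gamma$, and hence its maximality.

\smallskip
\emph{Step 1: reduction to a T-curve.} By Theorem \ref{thm:Inner}, the roots of a side of an inner cell are real and have the same sign. A binomial has at most one root of each sign. Thus an edge between an inner cell and an outer cell has length $1$.

Give each inner cell $P$ a primitive triangulation and the signs $h_P$. These signs agree along common edges by Proposition \ref{prop:Adjacent}, and they are the original signs at the vertices of the subdivision. By Theorem \ref{thm:Mikhalkin}, we obtain a T-curve isotopic to $\Gamma$.

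\smallskip
\emph{Step 2: exceptional triangles.} Let $t$ have vertices $(0,2)$, $(a,0)$ and $(a+2,0)$, with $a$ odd, and take $K$ as above with $b=a+2$. Then $K$ is the union of a set $\mathcal K$ of cells, and it is cut off by a chord of length $1$. This chord has a single seam, which is an arc.

The computation in Proposition \ref{prop:Rank} gives $\chi(H_{\mathcal K})=1-i(K)$. As $H_{\mathcal K}$ is connected and planar, it has $i(K)+1$ boundary circles. Exactly one of them contains the seam, so $\Gamma$ has $i(K)$ ovals in $K^*$.

Replace the data on $K$ by a primitive triangulation and a Harnack distribution with the given signs at $(0,2)$ and $(b,0)$. Such a distribution exists, since $\eta$ and $\alpha$ can be chosen freely. In the Harnack chart, the arcs around the boundary lattice points of $K$ join into a single arc, and there are $i(K)$ ovals. By Lemma \ref{lemma:Corner}, the old and new curves are isotopic in $K^*$ relative to $\partial K^*$.

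This lowers the number of exceptional triangles. By Lemma \ref{lemma:Triangles}(ii), after finitely many repetitions no triangle has an interior lattice point.

\smallskip
In the remaining steps we \emph{insert} a lattice point $M$ of an edge. This means that we make $M$ a vertex and join it to the opposite vertex of each adjacent triangle.

\smallskip
\emph{Step 3: edges of length $2$ with opposite signs.} The ends of such an edge are congruent modulo $2$, so their signs are opposite in all four quadrants. Insert the midpoint with either sign. In each copy of an adjacent triangle, the curve is still a single arc between the same two sides. So the isotopy type is unchanged. We repeat this until no such edge is left.

A triangle $t$ that is twice a primitive one cannot have three equal signs, because $X_t(\R)$ would be empty, contrary to Lemma \ref{lemma:Planar}(i). All such triangles have therefore been subdivided, and every triangle now has height one.

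\smallskip
\emph{Step 4: long edges in $\partial\Delta$.} Let $[A,B]$ be such an edge, say in the horizontal axis, with length at least $2$. The opposite vertex $C$ has second coordinate $1$, so $C$ and its mirror image $\bar C$ in this axis have opposite signs. The curve meets the boundary of the quadrilateral $ACB\bar C$ in two points, and joins them by one arc.

Insert a lattice point $M$ of the edge, with either sign. Since $M$ is adjacent to both $C$ and $\bar C$, no oval surrounds it, and the curve in the quadrilateral is still one arc. The same argument applies to the other copy of the edge. We repeat this until all the edges in $\partial\Delta$ have length $1$.

\smallskip
\emph{Step 5: chords of length $2$.} By Lemma \ref{lemma:Triangles}(i), each remaining long edge is a chord $[A,B]$ of length $2$ whose ends have equal signs, say positive. The ends lie on different sides of $\Delta$ and are congruent modulo $2$. Up to symmetry, we thus have $A=(2a,0)$ and $B=(0,2b)$, with $a$ and $b$ coprime.

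Put $L=\conv\{(0,0),A,B\}$. The copies of $A$ and $B$ are all positive, so $\Gamma$ is disjoint from the boundary of the rhombus $L^*$ formed by the copies of $L$. For $\lambda\in(\Z/2)^2$, multiply the sign of each vertex $m\in L$ by $(-1)^{\lambda\cdot m}$. This preserves the signs of $A$ and $B$, and replaces the ovals in the open disc $\operatorname{int}L^*$ by their image under a symmetry of $L^*$. Their nesting is unchanged, and so is the isotopy type of $\Gamma$.

Let $C\in L$ and $C'\notin L$ be the vertices opposite to the chord, and let $M=(a,b)$. Take $\lambda=(b,a)$ modulo $2$. Since $C$ and $C'$ are at lattice distance $1$ from the chord, we have
\[
\lambda\cdot M\equiv0,\qquad\lambda\cdot C\equiv\lambda\cdot C'\equiv1\pmod2.
\]
As $M\not\equiv0$, it follows that $C+C'$ is congruent to $0$ or to $M$.

Choose a sign for $M$. Its copy is negative in exactly two quadrants. By the last congruence, the product of the signs of the copies of $C$ and $C'$ is the same in these two quadrants. The change of signs given by $\lambda$ reverses the sign of $C$ and keeps that of $C'$. So we may assume that this product is $-1$.

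Now insert $M$. In a quadrant where $M$ is positive, it has the sign of $A$ and $B$, and the curve changes only by an isotopy. In a quadrant where $M$ is negative, exactly one vertex of the quadrilateral $ACBC'$ is negative, and $M$ is adjacent to it. The curve in this quadrilateral is a single arc with the same ends before and after the insertion. Hence the isotopy type is preserved. When all the chords have been treated, every triangle has height one and sides of length $1$, so it is primitive.

\smallskip
It remains to check convexity. The refinement obtained by pulling a lattice point, that is, by slightly lowering it on the graph of the convex function, is again convex. The insertions of Steps 3--5 are of this kind. In Step 1 we can pull all the lattice points of the inner cells in turn. This leaves the outer triangles intact, since they contain these points only as vertices. In Step 2 we choose a convex primitive triangulation of $K$. Its convex function can be matched with the given one along the chord by adding an affine function. Adding a large affine function that vanishes on the chord then makes the result convex across the chord.
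\end{proof}

\begin{rmk}[Exceptional triangles occur]
Let $d\geq3$ and $b=3$. Divide $K$ into two triangles by the edge from $(1,0)$ to $(0,2)$. Give $(3,0)$ the sign $-$ and the other three vertices the sign $+$. There is one oval in $K^*$, surrounding $(-1,0)$. Complete these data by a primitive triangulation of the rest of $\Delta$ with a Harnack distribution. By Lemma \ref{lemma:Corner}, the T-curve is isotopic to the Harnack curve, so it is maximal. However, one of its triangles contains $(1,1)$ in its interior. This configuration appears to be missing from \cite[Lemma 4.1]{Demory}. By Theorem \ref{thm:Primitive}, the main statement of \cite{Demory} is unaffected.
\end{rmk}

\section{The Ragsdale problem for maximal patchworks}\label{sec:Ragsdale}
In this section $d=2k$, except in Remark \ref{rmk:Nine}. Haas \cite{Haas} proved that an algebraic M-curve obtained by primitive combinatorial patchworking satisfies
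\begin{equation}\label{eqn:Haas}
p\leq\frac{3k(k-1)}{2}+1,\qquad n\leq\frac{3k(k-1)}{2}+4;
\end{equation}
see also \cite{BBR}. Theorem \ref{thm:Primitive} extends this at once.

\begin{cor}\label{cor:Haas}
The inequalities \eqref{eqn:Haas} hold for every maximal patchwork on a convex subdivision whose outer cells carry trinomials.\qed
\end{cor}

\begin{rmk}[Degree nine]\label{rmk:Nine}
The isotopy types of maximal primitive T-curves of degrees eight and nine are enumerated in \cite{GJKW}. By Theorem \ref{thm:Primitive}, neither list grows if one allows arbitrary triangulations, or arbitrary polynomials on the inner cells.
\end{rmk}

With no assumption on the polynomials, we obtain a bound in terms of the size of the outer cells.

\begin{thm}\label{thm:Ragsdale}
Let $r\geq0$ and $k\geq3r+4$ be integers. Consider a maximal patchwork of degree $2k$ whose outer cells are contained in
\[
\{(x,y)\in\Delta\mid\min(x,\,y,\,2k-x-y)\leq2r+1\}.
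\]
Then
\[
\min(p,n)\geq\binom{k-3r-1}{2}\qquad\text{and}\qquad\max(p,n)\leq\frac{3k(k-1)}{2}+1+3rk.
\]
\end{thm}
\begin{proof}
Let $U$ be the open triangle where $\min(x,y,2k-x-y)>2r+1$. The cells meeting $U$ are inner. They form a connected set, since $U$ is convex. By Theorem \ref{thm:Inner} and Proposition \ref{prop:Adjacent}, their charts are the Harnack charts of a single distribution $h$. After an isotopy, each $m\in U\cap\Z^2$ thus gives an empty oval of $\Gamma$, surrounding the copy of $m$ in the quadrant $\epsilon_h(m)$.

Because the degree is even, the signs of the charts define a locally constant function on $\RP^2\setminus\Gamma$, which changes across $\Gamma$. The sign just inside an oval therefore determines whether the oval is even or odd. By \eqref{eqn:Sign}, the ovals with $m\in2\Z^2$ all have one parity, and the remaining ones have the other parity.

The lattice points of $U$ are those of the triangle of degree $2N$, translated by $(2r+2,2r+2)$, where $N=k-3r-3\geq1$. Among them, $\binom{N+2}{2}$ lie in $2\Z^2$ and $3\binom{N+1}{2}\geq\binom{N+2}{2}$ do not. This proves the first inequality. The second one follows from
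\[
p+n=g+1=\frac{3k(k-1)}{2}+1+\binom{k-1}{2}
\quad\text{and}\quad
\binom{k-1}{2}-\binom{k-3r-1}{2}\leq3rk.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:Asymptotic}
For any sequence of maximal patchworks of degree $2k\to\infty$ whose outer cells have diameter $o(k)$, we have $\max(p,n)\leq\left(\frac32+o(1)\right)k^2$.\qed
\end{cor}

\begin{rmk}[Sharpness]
The constant $\frac32$ is attained by Harnack curves. Exact maximality cannot be weakened to $b_0(\Gamma)\sim g$ in Theorem \ref{thm:Inner}. Indeed, Brugall\'e's curves \cite{Brugalle06} have $p\sim\frac74k^2$, hence $b_0(\Gamma)\sim g$ by Petrovsky's inequality. They are glued from pieces having roots of both signs on one side, and such pieces are not simple Harnack curves. By Theorem \ref{thm:Inner}, a patchwork that contains even one of them as an inner cell cannot be completed to a maximal one.
\end{rmk}

\end{document}
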